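# Constraining spontaneous scalarization at every scalar mass using neutron star mass and radius measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutron star masses and radii have so far bounded the coupling $\beta$ of spontaneous scalarization only for scalar masses $m_\phi\lesssim 3\times10^{-11}$ eV. We show analytically that a single star of known mass and apparent radius bounds $\beta$ at every $m_\phi$. The derivation is fully relativistic and covers both scalarized and unscalarized stars. It needs an upper limit on $\tilde\rho-3\tilde p$, which enters only logarithmically, and either $\tilde\rho\ge3\tilde p$ or a limit on the compactness of the stellar interior. For a benchmark $1.4M_\odot$ star, the second option gives $|\beta|\le 63+410\,m_{10}+900\,m_{10}^2$, where $m_{10}=m_\phi/10^{-10}$ eV. The first gives a bound about 3.5 times weaker. The quadratic growth with $m_\phi$ is optimal. It follows that the posterior of $\beta$ has an exponential tail under a Gaussian prior on $m_\phi$, and that white dwarfs cannot scalarize for $m_\phi\ge10^{-11}$ eV.

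## I. Introduction

The size of a neutron star depends on both the equation of state (EOS) of dense matter and the theory of gravity. Mass and radius measurements can therefore test theories that predict large changes in stellar structure. The standard example is spontaneous scalarization in the Damour–Esposito-Farèse (DEF) model [1], which is controlled by a coupling $\beta<0$.

Binary pulsars have essentially excluded this phenomenon for a massless scalar [2], but a scalar mass $m_\phi$ evades these tests [3]. GW170817 suggests $m_\phi\gtrsim10^{-11}$ eV if its components were scalarized [4,5]. Heavy scalars are thus the least constrained case.

Tuna, Ünlütürk and Ramazanoğlu [6] compared the model with mass-radius data for three EOS and $|\beta|\le100$. They found $\beta\gtrsim-15$ for $m_\phi=0$ and $\beta\gtrsim-20$ for $m_\phi\lesssim2\times10^{-11}$ eV, but no bound above about $3\times10^{-11}$ eV. They left open whether the posterior decays at much larger $|\beta|$, and if so, whether exponentially or as a power law. To our knowledge, later work has not extended these bounds to heavier scalars [5,7]. White dwarfs provide further tests [3,8,9], but only if the scalar is light enough to be sourced at their densities.

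Here we derive a bound for all scalar masses. For a star of mass $M$ and radius $R$ it has the form

$$|\beta|\le \ell^2\left(m_\phi^2+\frac{3m_\phi}{R}+\frac{3}{R^2}\right),$$

where the length $\ell$ is given in closed form in Eq. (19) and is about 60–110 km for a typical neutron star.

The idea is to bound the same integral from both sides. A virial inequality shows that a fixed fraction of the mass must be carried by the trace of the total stress-energy tensor. The scalar field equation shows that this trace is small when $|\beta|$ is large. A strongly coupled star of given mass must therefore be large. Larger and heavier stars have been found in numerical studies of related models [10,11]. Our contribution is an inequality that turns this effect into a constraint without solving for the star or choosing an EOS.

Sec. II states our assumptions. Sec. III derives the two estimates, and Sec. IV combines them and gives the consequences. Sec. V discusses the limitations, and the Appendix completes the proof of the virial inequality. We use $G=c=\hbar=1$, with $m_\phi$ an inverse length ($10^{-10}$ eV corresponds to $0.5068\ {\rm km^{-1}}$).

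## II. Scalarization in the $(\beta,m_\phi)$ parameter space

We study the action

$$\frac1{16\pi}\int d^4x\sqrt{-g}\left[\mathcal R-2(\nabla\phi)^2-2m_\phi^2\phi^2\right]+S_{\rm m}[f_{\rm m},A^2g_{\mu\nu}],\qquad A=e^{\beta\phi^2/2},\tag{1}$$

and write $b=-\beta>0$ and $m=m_\phi\ge0$. Matter is a perfect fluid with Jordan-frame energy density $\tilde\rho$ and pressure $\tilde p$. The scalar obeys

$$\Box\phi=\left[m^2-4\pi bA^4(\tilde\rho-3\tilde p)\right]\phi .\tag{2}$$

We call $\tilde\rho-3\tilde p$ the trace. If it nowhere exceeds the critical density

$$\rho_*=\frac{m^2}{4\pi b},\tag{3}$$

the bracket in Eq. (2) is nonnegative. Multiplying by $\phi$ and integrating then shows that a static star has $\phi=0$, and there is no tachyonic mode.

We use the Einstein-frame metric

$$ds^2=-N^2dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1-\frac{2\mu(r)}r,$$

and make four assumptions about the observed star.

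1. It is static, spherical, regular, horizonless and asymptotically flat, with $N\to1$, $\mu\to M$ and $\phi\to0$. The functions $\tilde\rho$ and $\tilde p$ are bounded and nonnegative, and vanish for $r>R$.

2. It is either scalarized with a nodeless field $\phi>0$, or unscalarized and free of tachyonic modes. These are the configurations normally regarded as astrophysically relevant.

3. Its matter satisfies $\tilde\rho-3\tilde p\le T_0$ for some constant $T_0>0$.

4. At least one of the following holds, and fixes a number $\theta$:

   **(i)** $\mu(r)/r\le C_*<3/10$ at all radii. Then $\theta=(3-10C_*)/(3-4C_*)$.

   **(ii)** $\tilde\rho\ge3\tilde p$ throughout the star. Then $\theta=1/6$.

Case (i) allows a trace of either sign. Case (ii) restricts only the matter and not the geometry. It is the conformal bound conjectured for dense QCD matter in Ref. [12].

Assumption 3 is mild. The EOS of Ref. [6] have polytropic cores with $\tilde p=p_1(\rho_{\rm r}/\rho_1)^3$ and $\tilde\rho\simeq1.01\rho_{\rm r}+\tilde p/2$, where $\rho_{\rm r}$ is the rest-mass density [13]. Maximizing the trace over $\rho_{\rm r}$ gives about $5.2$, $5.9$ and $7.4\times10^{14}\ {\rm g/cm^3}$ for the HB, B and 2B models. Our standard choice will be $T_0=10^{15}\ {\rm g/cm^3}$.

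## III. Analytical methods

### A. Structure equations

Define

$$\sigma=\frac N{\sqrt F},\quad u=\frac\mu r,\quad \gamma=r^2F\phi'^2,\quad w=m^2r^2\phi^2,\quad \tau=4\pi r^2A^4(\tilde\rho-3\tilde p).$$

The total energy density and the total radial pressure, each multiplied by $4\pi r^2$, are

$$\mu'=4\pi r^2A^4\tilde\rho+\frac{\gamma+w}2,\qquad v=4\pi r^2A^4\tilde p+\frac{\gamma-w}2 .$$

Their sum is

$$n=\mu'+v=4\pi r^2A^4(\tilde\rho+\tilde p)+\gamma=\tau+2w-\gamma+4v\ \ge0.\tag{4}$$

In these variables the modified Tolman–Oppenheimer–Volkoff equations [3,6] are

$$\frac{N'}N=\frac{u+v}{rF},\qquad \frac{\sigma'}\sigma=\frac n{rF},\qquad rv'=2v-2\gamma-\frac{n(u+v)}F,\tag{5}$$

$$(r^2\sigma F\phi')'=\sigma\,(m^2r^2-b\tau)\,\phi.\tag{6}$$

The last equation in (5) is the conservation law of the total stress tensor, whose radial pressure exceeds its tangential pressure by $\gamma/4\pi r^2$.

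Since $\mu'\ge0$ and $\sigma'\ge0$, we have $u\ge0$, $F\le1$ and $\sigma\le1$. Equation (5) also gives

$$(\sigma v/r^2)'=-\frac{\sigma}{r^3}\left(2\gamma+\frac{nu}F\right)\le0 .$$

Because $\sigma v/r^2$ vanishes at infinity, $v\ge0$ everywhere.

Let $D=\sigma^{-1}d/dr$, and introduce the Komar mass $K=r\sigma(u+v)=r^2\sqrt F N'$. Direct differentiation gives

$$D(r\sigma v)=3v-2\gamma-\frac{nu}F,\tag{7}$$

$$DK=n+2v-2\gamma=\tau+2w-3\gamma+6v.\tag{8}$$

Both $K$ and $r\sigma v$ vanish at the center. At infinity $K\to M$ and $r\sigma v\to0$, since $\phi'=O(r^{-2})$.

### B. The observed mass and radius

Our $M$ is the Arnowitt–Deser–Misner mass, which radio timing measures when the scalar range is much shorter than the orbit. Our $R$ is the Einstein-frame radius, which we now relate to an observable.

Light rays are insensitive to the conformal factor, a fact also used in pulse-profile calculations [14]. The apparent radius, meaning the impact parameter of the stellar limb, is therefore

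$$R_\infty=\min_{r\ge R}\frac r{N(r)} .$$

For a star larger than its photon sphere, $R_\infty=(1+z)\tilde R$. Here $\tilde R=AR$ is the Jordan-frame radius and $1+z=1/(AN)$ is the surface redshift. Thermal flux measurements determine this combination. Reference [6] compared $\tilde R$ with the data, but $\tilde R$ is reduced by the factor $A$ and can hide the growth of a strongly scalarized star.

Outside the star $v=(\gamma-w)/2$, so Eq. (8) gives $DK=-w\le0$ and hence $K\ge M$. Then $N'\ge M/r^2$, and so $N\le1-M/r$. At the radius $r_0\ge R$ where $r/N$ is smallest, this gives $r_0\le R_\infty(1-M/r_0)$. Solving the quadratic,

$$R\le\frac{R_\infty}2\left(1+\sqrt{1-\frac{4M}{R_\infty}}\right).\tag{9}$$

We have not approximated the exterior by the Schwarzschild metric.

### C. A lower bound on the integrated trace

The quantity we bound from both sides is

$$I=\int_0^\infty\sigma\left(\tau+2w+\tfrac53\gamma\right)dr .\tag{10}$$

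With $1$ in place of $5/3$, it would be the redshifted volume integral of the trace of the total stress-energy tensor. We claim that

$$I\ge\theta M .\tag{11}$$

This is a one-sided form of the relativistic virial theorem [15]. It requires only assumptions 1 and 4.

Consider case (i). Set $k=C_*/(1-2C_*)<3/4$, so that $u/F\le k$, and define

$$Z_1=K-a\,r\sigma v,\qquad a=\frac6{3-4k}.$$

Equations (7) and (8), together with $n\ge0$, give

$$DZ_1\le(1+ak)\,n-(3a-2)\,v+2(a-1)\gamma .$$

The value of $a$ is chosen so that

$$1+ak=\frac{3a-2}4=\frac{3+2k}{3-4k}=\frac1\theta .$$

When we insert $n=\tau+2w-\gamma+4v$, the terms in $v$ therefore cancel, leaving

$$\theta\,DZ_1\le\tau+2w+\frac{3+6k}{3+2k}\,\gamma .\tag{12}$$

The coefficient of $\gamma$ is less than $5/3$ because $k<3/4$. Multiplying by $\sigma$ and integrating, with $Z_1(0)=0$ and $Z_1(\infty)=M$, proves Eq. (11).

Equation (12) holds pointwise wherever $u/F\le k$. The Appendix combines it with two further inequalities to prove Eq. (11) in case (ii).

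### D. An upper bound on the integrated trace

We next show that

$$I\le\frac Lb\left(R+mR^2+\frac{m^2R^3}3\right)+\frac{4\pi}3R^3\,T_0\,e^{-L}\tag{13}$$

for every $1\le L\le4$, and for every $L\ge1$ if the trace is nonnegative.

We use the exterior trial function $f_0=(R/r)e^{-m(r-R)}$. Since $\sigma\le1$ and $F\le1$,

$$\int_R^\infty\sigma r^2\left(Ff_0'^2+m^2f_0^2\right)dr\le R(1+mR).\tag{14}$$

**Unscalarized stars.** The absence of a tachyonic mode means that

$$\int_0^\infty\sigma\left[r^2Ff'^2+(m^2r^2-b\tau)f^2\right]dr\ge0$$

for every decaying $f$ [16]. Take $f=1$ inside the star and $f=f_0$ outside. Since $\gamma=w=0$, this gives $bI\le R+mR^2+m^2R^3/3$, which implies Eq. (13).

**Scalarized stars.** Let $y=\sqrt b\,\phi>0$. Then $A^4=e^{-2y^2}$, and

$$\tau\le4\pi r^2T_0\,e^{-2y^2}.\tag{15}$$

Let $W=-r^2\sigma F\phi'/\phi$ at $r=R$, and let $y_s=y(R)$. Multiplying Eq. (6) by $\phi$ and integrating over the exterior gives

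$$\int_R^\infty\sigma(\gamma+w)\,dr=\frac{Wy_s^2}b .\tag{16}$$

The exterior solution $\phi/\phi(R)$ minimizes the functional in Eq. (14) among decaying functions with $f(R)=1$, and the minimum is $W$. Hence $0\le W\le R(1+mR)$.

For the interior we generalize the classical device of dividing a linear equation by a positive solution. Let $G(y)$ be continuous and piecewise smooth, and set $H=G/y$. Multiply Eq. (6) by $\sqrt b\,H(y)$, integrate by parts, and use $r^2Fy'^2=b\gamma$. The result is the identity

$$\int_0^R\sigma\left(\tau G-\gamma\frac{dH}{dy}\right)dr=\frac1b\left[WG(y_s)+m^2\int_0^R\sigma r^2G\,dr\right].$$

Suppose that

$$\frac{dH}{dy}\le-\frac53,\qquad G+2y^2\le L.\tag{17}$$

We add three contributions to this identity: the remaining matter term $\tau(1-G)$, the interior term $2w=2m^2r^2y^2/b$, and the exterior part of $I$. The last is at most twice Eq. (16). This yields

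$$I\le\frac1b\left[W\,(G+2y^2)\big|_{y_s}+m^2\!\int_0^R\!\sigma r^2(G+2y^2)\,dr\right]+\int_0^R\!\sigma\tau(1-G)\,dr .$$

By Eq. (17) and the bound on $W$, the bracket is at most $L(R+mR^2+m^2R^3/3)$. It remains to choose $G$ so that $\tau(1-G)\le4\pi r^2T_0e^{-L}$.

If $\tau\ge0$, take $G=L-2y^2$. Then $dH/dy=-L/y^2-2$, so Eq. (17) holds. Where $1-G<0$ the remainder is nonpositive. Elsewhere we apply Eq. (15) and

$$(1-L+2y^2)\,e^{-2y^2}\le e^{-L},$$

whose left side peaks at $2y^2=L$.

If $\tau$ can be negative, we also need $1-G\ge0$. Take

$$G=\min\left\{L-2y^2,\ 1-(s-1)_+^2\right\},\qquad s=\sqrt{5/3}\,y,$$

where the subscript $+$ denotes the positive part. For the second entry, $dH/dy=-1/y^2\le-5/3$ when $s\le1$, and $dH/dy=-5/3$ when $s\ge1$. Thus Eq. (17) holds for the minimum as well.

The only new contribution to the remainder is $(s-1)_+^2e^{-6s^2/5}$. It peaks where $s(s-1)=5/6$, that is, at $s=1.5408$. Its value there is below $0.0170<e^{-4}$, so it is at most $e^{-L}$ for $L\le4$. This completes the proof of Eq. (13).

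## IV. Results

### A. The bound on $\beta$

Let $\bar\rho=3M/4\pi R^3$. Combining Eqs. (11) and (13) gives our main result. *A star that satisfies assumptions 1–4 can exist only if*

$$|\beta|\le\ell^2\left(m_\phi^2+\frac{3m_\phi}R+\frac3{R^2}\right),\tag{18}$$

$$\ell^2=\frac{L}{4\pi\left(\theta\bar\rho-T_0e^{-L}\right)} .\tag{19}$$

*Here $L\ge1$ is any number that makes the denominator positive, with $L\le4$ if the trace is negative somewhere in the star.*

The best choice of $L$, when it lies in the allowed range, satisfies

$$(1+L)\,e^{-L}=\frac{\theta\bar\rho}{T_0},\qquad\text{and then}\qquad \ell^2=\frac{1+L}{4\pi\theta\bar\rho}.\tag{20}$$

The dependence on $T_0$ is therefore logarithmic. In case (ii) the bound is finite for every finite $T_0$.

Equations (11) and (13) stay true if $M$ is decreased or $R$ is increased. A lower limit on $M$ and an upper limit on $R_\infty$ are thus enough, by Eq. (9).

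### B. Light and heavy scalar fields

As a benchmark we take $M\ge1.4M_\odot$ and $R_\infty\le15.4$ km. In general relativity (GR), these values correspond to a radius of 12.6 km. For comparison, NICER analyses give:

- $1.418\pm0.037\,M_\odot$ and $11.36^{+0.95}_{-0.63}$ km for PSR J0437−4715 [17];
- $1.44^{+0.06}_{-0.07}\,M_\odot$ and $10.29^{+1.01}_{-0.86}$ km for PSR J0614−3329 [18].

Equation (9) gives $R\le13$ km. We therefore use $4\pi\bar\rho=2.823\times10^{-3}\ {\rm km^{-2}}$ and $4\pi T_0=9.332\times10^{-3}\ {\rm km^{-2}}$.

In case (i) we take $C_*=0.2$, which forbids, for example, packing $1.4M_\odot$ inside 10.3 km. Then $\theta=5/11$, and $L=3.5$ gives $\ell^2<3500\ {\rm km^2}$. With $m_{10}=m_\phi/10^{-10}$ eV,

$$|\beta|\le63+410\,m_{10}+900\,m_{10}^2 .\tag{21}$$

In case (ii), $L=4.7$ gives $\ell^2<12200\ {\rm km^2}$, and

$$|\beta|\le220+1430\,m_{10}+3140\,m_{10}^2 .\tag{22}$$

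**Table I.** Upper limits on $|\beta|$. The entries for Ref. [6] are Bayesian limits for three specific EOS.

| $m_\phi$ (eV) | Ref. [6] | Eq. (21) | Eq. (22) |
|---|---|---|---|
| $0$ | about 15 | 63 | 220 |
| $2\times10^{-11}$ | about 20 | 181 | 632 |
| $5\times10^{-11}$ | none | 493 | 1720 |
| $10^{-10}$ | none | 1373 | 4790 |
| $10^{-9}$ | none | $9.5\times10^4$ | $3.3\times10^5$ |

For light scalars our limits are numerically weaker than those of Ref. [6], and much weaker than the binary constraints. The gain is for heavier scalars, where we know of no earlier limit from neutron stars. At these masses our limits lie outside the interval $|\beta|\le100$ scanned in Ref. [6], so the two analyses are consistent.

The result is not very sensitive to the inputs. In case (ii):

- Raising $T_0$ tenfold increases $\ell^2$ by a factor of 1.5 (take $L=7.4$).
- Raising $T_0$ a thousandfold increases it by a factor of 2.4 (take $L=12.5$).
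- Allowing $R=15$ km increases it by a factor of 1.7 (take $L=5.2$). This is relevant because another analysis of PSR J0437−4715 finds a broader radius posterior [19].

The growth with $m_\phi^2$ cannot be improved. By Sec. II, the static stars are exactly those of GR whenever $|\beta|\le m_\phi^2/4\pi T_0\simeq27.5\,m_{10}^2$. No mass-radius measurement consistent with GR can exclude this region. At large $m_\phi$, the edge of the allowed region therefore lies between two parabolas.

A heuristic argument, which we do not use elsewhere, suggests that the logarithm is also optimal. Consider $mR\gg1$ and $M/R\ll1$, so that $\theta\to1$, and take the bag EOS $\tilde\rho-3\tilde p=T_0$. In the thin-wall approximation of Morisaki and Suyama [10], the interior has $A^4T_0=\rho_*$ and $A^4\tilde p=m^2\phi^2/8\pi$. Its total density is then $\bar\rho=\rho_*[1+\ln(T_0/\rho_*)]$, which saturates Eqs. (18) and (20).

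### C. The tail of the posterior

We now address the question left open in Ref. [6]. Take its mass cutoff prior, which is flat in $\beta$ and half-normal in $m_\phi$ with width $m_0$, and extend it to all $\beta<0$. Suppose that:

- every EOS considered has trace at most $T_0$;
- at least one of them has nonzero likelihood in GR;
- the likelihood is bounded, and vanishes unless the theory admits a star that meets assumptions 1–4 and given limits on $M$ and $R_\infty$.

By Eq. (18), the likelihood vanishes at large $|\beta|$ for

$$m_\phi<m_-=\sqrt{\frac{|\beta|}{\ell^2}-\frac3{4R^2}}-\frac3{2R}.$$

It equals its GR value for $m_\phi\ge m_+=\sqrt{4\pi T_0|\beta|}$. Integrating over $m_\phi$ gives

$$c_1\,{\rm erfc}\!\left(\frac{m_+}{\sqrt2\,m_0}\right)\le P_{\rm marg}(\beta)\le c_2\,{\rm erfc}\!\left(\frac{m_-}{\sqrt2\,m_0}\right),\tag{23}$$

with positive constants $c_1$ and $c_2$.

The logarithms of both sides are asymptotically linear in $|\beta|$. The tail is thus exponential rather than a power law, and the posterior is normalizable without a cutoff on $\beta$. Its decay scale lies between $m_0^2/2\pi T_0$ and $2\ell^2m_0^2$. For $m_0=10^{-10}$ eV and Eq. (21), these are about 55 and 1800.

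### D. The critical density and white dwarfs

Equation (18) is equivalent to

$$\rho_*\ge\frac1{4\pi\ell^2}\,\frac{m^2R^2}{m^2R^2+3mR+3},\tag{24}$$

and the right side increases with $m$. For heavy scalars it tends to $3.0\times10^{13}\ {\rm g/cm^3}$ in case (i) and $8.7\times10^{12}\ {\rm g/cm^3}$ in case (ii).

Even the weaker case gives $\rho_*>6.9\times10^{11}\ {\rm g/cm^3}$ for all $m_\phi\ge10^{-11}$ eV. This exceeds the neutron drip density, $4.3\times10^{11}\ {\rm g/cm^3}$. By Sec. II, no white dwarf can then scalarize, with or without nodes. In this mass range, our bound excludes every coupling that white dwarf scalarization could probe.

For lighter fields, Ref. [9] constructed scalarized white dwarfs with $|\beta|\ge200$ and $m_\phi\le1.3\times10^{-12}$ eV. Equation (21) excludes all of those parameter values, and Eq. (22) excludes all except $|\beta|=200$.

## V. Conclusions

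A neutron star of known mass and apparent radius bounds the DEF coupling at every scalar mass. The bound has the optimal dependence on $m_\phi$ at large mass and depends only logarithmically on the largest trace in the star. For heavy scalars it amounts to a lower limit of order $10^{13}\ {\rm g/cm^3}$ on the density at which scalarization can begin.

Equation (18) is an exact consequence of assumptions 1–4, but its numerical application has limitations. Equations (21) and (22) are evaluations for a benchmark star and are not confidence intervals. The published radii that motivate the benchmark were inferred assuming GR, and a statistical limit would require extracting $R_\infty$ from the X-ray data within the scalar-tensor theory. We have also neglected rotation. Finally, we obtain no bound for a star that has both a region of negative trace and a region with $\mu/r\ge3/10$.

The constants can probably be improved, since the virial estimate replaces the interior compactness by its maximum. A numerical search near Eq. (18), using $R_\infty$ as the observable, would show how much room remains.

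## Appendix: The virial inequality for a nonnegative trace

Here we prove Eq. (11) with $\theta=1/6$ when $\tau\ge0$. The method follows the phase-plane approach to compactness bounds of Bondi, Andréasson, and Karageorgis and Stalker [20]. We have not found this particular inequality in the literature.

Define

$$x=rN,\quad S=\sqrt F,\quad \kappa=\frac{u+v}S,\quad\eta=\kappa+S,\quad q=\sqrt{\kappa^2+2v}.$$

Then $K=x\kappa$ and $\eta^2=1+q^2$. Equations (5) and (8) give

$$Dx=\eta,\qquad D(x\eta)=1+4v-2\gamma.\tag{A1}$$

It follows that

$$x\,D\eta=q^2-2\kappa^2-2\gamma,\qquad D(xq)=(4v-2\gamma)\frac\eta q,\tag{A2}$$

where the second equation holds for $q>0$.

### 1. A bound on $\eta$

Let $\epsilon=\eta-1\ge0$, so that $q^2=2\epsilon+\epsilon^2$ and $\kappa-\epsilon=1-S\ge0$. Equations (8) and (A1), with $2v=q^2-\kappa^2$, give

$$D[x(\kappa-2\epsilon)]=\tau+2w+\gamma+\kappa^2-\epsilon^2\ge0 .\tag{A3}$$

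The bracket vanishes at the center, so $\kappa\ge2\epsilon$. The right side of Eq. (A3) is then at least $3\epsilon^2$, and Eq. (A2) gives $xD\epsilon\le\epsilon(2-7\epsilon)$. Therefore

$$D(x\epsilon^2)\le5\epsilon^2-13\epsilon^3,\qquad D(x\epsilon^3)\le7\epsilon^3 .$$

Combining these estimates,

$$D\left[x\left(\kappa-2\epsilon-\tfrac35\epsilon^2-\epsilon^3\right)\right]\ge\tfrac45\epsilon^3\ge0,$$

so $\kappa\ge2\epsilon+\tfrac35\epsilon^2+\epsilon^3$.

At $\epsilon=0.24$ this gives $2\kappa^2>0.558$, while $q^2=0.5376$. By Eq. (A2), $\eta$ would be strictly decreasing there. Since $\epsilon(0)=0$, this value is never reached, and

$$\eta<1.24.\tag{A4}$$

### 2. The comparison function

Take $k=15/26$ in Sec. III C, which gives $a=26/3$ and $\theta=1/6$. Define

$$Z_1=K-\frac{26}3\frac{xv}S,\qquad Z_2=6K-5xq=K-\frac{10\,xv}{q+\kappa},\qquad Z_3=6K-\frac{10}3x .$$

Let $Z_{12}=Z_1$ where $q+\kappa\le15S/13$, and $Z_{12}=Z_2$ elsewhere. The two expressions agree on the boundary between these regions, and $Z_{12}\ge Z_1$ everywhere. Set

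$$Z=\max\{0,Z_{12},Z_3\}.$$

This function is locally Lipschitz. At almost every radius, its derivative equals that of any piece with which it coincides there. We show that

$$DZ\le6(\tau+2w)+\tfrac{28}3\gamma\tag{A5}$$

in each of four cases.

**(a) $Z=0$.** Then $DZ=0$ almost everywhere, and Eq. (A5) holds because $\tau\ge0$.

**(b) $Z=Z_1$, with $q+\kappa\le15S/13$.** Since $q\ge\kappa$, we have $u/F\le\kappa/S\le15/26$. Equation (12) applies and is exactly Eq. (A5).

**(c) $Z=Z_2$, with $q+\kappa>15S/13$.** Equations (8) and (A2) give

$$DZ_2=6(\tau+2w)+\left(36-20\frac\eta q\right)v+\left(10\frac\eta q-18\right)\gamma .$$

The condition $Z_2\ge Z_3$ means $q\le2/3$. Hence $\eta/q\ge\sqrt{13}/2>9/5$, and the coefficient of $v$ is negative. Substituting $S=\eta-\kappa$ into the condition on $q+\kappa$ gives $15\eta<13q+28\kappa\le41q$. Hence the coefficient of $\gamma$ is less than $28/3$.

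**(d) $Z=Z_3>0$.** Here

$$DZ_3=6(\tau+2w-3\gamma)+36v-\tfrac{10}3\eta .$$

Positivity of $Z_3$ means $\kappa>5/9$, so

$$36v-\tfrac{10}3\eta=18(q^2-\kappa^2)-\tfrac{10}3\eta<18\eta^2-\tfrac{10}3\eta-\tfrac{212}9 .$$

The right side increases with $\eta$ for $\eta\ge1$, and equals $-0.012$ at $\eta=1.24$. By Eq. (A4) it is negative, and Eq. (A5) follows.

Finally, $0\le Z\le6K$, so $Z$ vanishes at the center, while $Z\ge Z_1\to M$ at infinity. Multiplying Eq. (A5) by $\sigma$ and integrating gives

$$\frac M6\le\int_0^\infty\sigma\left(\tau+2w+\tfrac{14}9\gamma\right)dr\le I ,$$

which is Eq. (11).

## References

1. T. Damour and G. Esposito-Farèse, Phys. Rev. Lett. **70**, 2220 (1993).
2. J. Zhao, P. C. C. Freire, M. Kramer, L. Shao and N. Wex, Class. Quantum Grav. **39**, 11LT01 (2022).
3. F. M. Ramazanoğlu and F. Pretorius, Phys. Rev. D **93**, 064005 (2016).
4. H.-J. Kuan, K. Van Aelst, A. T.-L. Lam and M. Shibata, Phys. Rev. D **108**, 064057 (2023).
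5. J. C. Olvera M., D. D. Doneva, P. Cerdá-Durán, J. A. Font and S. S. Yazadjiev, arXiv:2612.25330.
6. S. Tuna, K. İ. Ünlütürk and F. M. Ramazanoğlu, Phys. Rev. D **105**, 124070 (2022), arXiv:2204.02138.
7. E. S. Demirboğa, Y. E. Şahin and F. M. Ramazanoğlu, Phys. Rev. D **108**, 024028 (2023).
8. K. Bartnick *et al.*, arXiv:2509.25305.
9. S. Vidal, A. Wojnar and L. Järv, arXiv:2611.36346.
10. S. Morisaki and T. Suyama, arXiv:1707.02809.
11. R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, arXiv:2307.14418.
12. Y. Fujimoto, K. Fukushima, L. D. McLerran and M. Praszałowicz, Phys. Rev. Lett. **129**, 252702 (2022).
13. J. S. Read *et al.*, Phys. Rev. D **79**, 124033 (2009).
14. H. O. Silva and N. Yunes, Phys. Rev. D **99**, 044034 (2019); Z. Hu, Y. Gao, R. Xu and L. Shao, arXiv:2109.13453.
15. E. Gourgoulhon and S. Bonazzola, Class. Quantum Grav. **11**, 443 (1994).
16. T. Harada, Prog. Theor. Phys. **98**, 359 (1997).
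17. D. Choudhury *et al.*, arXiv:2407.06789.
18. L. Mauviard *et al.*, arXiv:2506.14883.
19. M. C. Miller *et al.*, arXiv:2512.08790.
20. H. Bondi, Proc. R. Soc. A **282**, 303 (1964); H. Andréasson, J. Differ. Equations **245**, 2243 (2008); P. Karageorgis and J. G. Stalker, Class. Quantum Grav. **25**, 195021 (2008).
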